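\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\un{\mathbf{1}}
\def\eps{\varepsilon}
\def\G{\mathcal{G}}
\def\T{\mathcal{T}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\newenvironment{pf}[1]{\medskip\noindent\textbf{Proof of #1:} }{\hfill$\diamondsuit$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{Well-posedness of the multiscale H\'ebraud--Lequeux model\\ without artificial viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Canc\`es, Catto, Gati and Le Bris \cite{CCGL} proved that a multiscale model for the Couette flow of a concentrated suspension is well-posed, provided that an artificial viscosity $\mu>0$ is added and that all translates of the initial stress distribution are uniformly non-degenerate. We remove both restrictions. For every $\mu\ge0$ we prove global existence and uniqueness under an integral condition on the data, which is optimal and allows a completely jammed material. We also prove convergence as $\mu\to0$. When the initial diffusion coefficient is only assumed to be bounded away from zero, solutions exist for every $\mu\ge0$. They are unique if $\mu>0$, or if the macroscopic data are continuous and compatible with the boundary conditions. For $\mu=0$ and a discontinuous initial stress, we show that uniqueness can fail.

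\section{Mechanical context and setting of the problem}

The H\'ebraud--Lequeux model \cite{HL} represents a concentrated suspension as an assembly of blocks, each carrying a shear stress $\sigma$. The flow loads the blocks elastically. A block whose stress exceeds a threshold may relax to zero stress, and these events act on the other blocks as a diffusion in $\sigma$.

In \cite{CCGL}, one such assembly, with stress distribution $p(t,y,\cdot)$, is attached to each point $y$ of the gap $\Omega=(0,1)$ of a planar Couette cell. The wall $y=1$ moves with velocity $V(t)$, and the fluid velocity is written $u(t,y)+V(t)y$. In units where the threshold and the relaxation time equal one, the system is
\begin{subequations}\label{sys}
\begin{align}
&\rho\,\partial_tu-\mu\,\partial^2_{yy}u=\partial_y\tau-\rho\,\dot V\,y,\qquad u(t,0)=u(t,1)=0,\label{sysu}\\
&\partial_tp+G_0(\partial_yu+V)\,\partial_\sigma p-D(p)\,\partial^2_{\sigma\sigma}p+\un_{|\sigma|>1}\,p=\frac{D(p)}{\alpha}\,\delta_0,\label{sysp}\\
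&\tau=\int_\RR\sigma\,p\,d\sigma,\qquad D(p)=\alpha\int_{|\sigma|>1}p\,d\sigma,\qquad (u;p)|_{t=0}=(u_0;p_0),
\end{align}
\end{subequations}
with $\rho,G_0,\alpha>0$ and $\mu\ge0$. We keep the basic assumptions of \cite{CCGL}:
\begin{equation}\label{data}
\left\{\begin{array}{l}
V\in L^\infty\cap H^1_{\rm loc},\quad V(0)=0,\quad u_0\in L^2(\Omega),\quad 0\le p_0\in L^\infty(\Omega\times\RR),\\[2pt]
\int_\RR p_0(y,\sigma)\,d\sigma=1\ \text{ for a.e. }y,\quad \int_\RR|\sigma|\,p_0\,d\sigma\in L^2(\Omega).
\end{array}\right.
\end{equation}
The main result of that paper \cite[Theorem 2.1 and Proposition 2.2]{CCGL} reads as follows. \emph{If $\mu>0$ and}
\begin{equation}\label{strict}
\alpha\inf_{y\in\Omega,\ z\in\RR}\ \int_{|\sigma+z|>1}p_0(y,\sigma)\,d\sigma\ge\eta>0,
\end{equation}
\emph{then \eqref{sys} has a unique global solution such that, for all $T$,}
\[
u\in C^0([0,T];L^2)\cap L^2(0,T;H^1_0),\qquad
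p\in L^\infty_{t,y}(L^1_\sigma)\cap L^\infty\big(\Omega;C^0([0,T];L^2_\sigma)\cap L^2(0,T;H^1_\sigma)\big).
\]
\emph{For a.e.\ $y$, $p(\cdot,y)$ is a continuous curve of probability densities in $L^1_\sigma$.}

\medskip
The authors of \cite{CCGL} point out two limitations of this theorem. First, the viscosity has no physical origin, and they can dispense with it only when the threshold is zero, in which case the problem is linear. Second, \eqref{strict} is restrictive. It excludes every distribution supported in an interval of length two, and in particular every jammed state ($D(p_0)=0$). These two limitations are the subject of the present article.

Equation \eqref{sysp} with a prescribed shear rate in $L^2_{\rm loc}$ was analysed by Canc\`es, Catto and Gati \cite{CCG}. They proved well-posedness when $D(p_0)>0$, and showed that a jammed state at rest may generate either one or infinitely many solutions. Later works concern a multidimensional version of the model \cite{OR}, the macroscopic limit of a variant without diffusion \cite{BLL}, and the viscous Couette flow of a fluidity model \cite{BHLL}. We know of no earlier result on \eqref{sys} with $\mu=0$.

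When $\mu=0$ the macroscopic equations are hyperbolic. The shear rate $\partial_yu$ is then only a distribution, and at a given $y$ even its primitive in time need not be continuous or bounded. We therefore study the mesoscopic equation for an arbitrary integrable strain. This leads to the well-posedness results of Section~2. Section~3 gives two examples of non-uniqueness.

\medskip\noindent{\bf Notation:} We set $\Omega_T=(0,T)\times\Omega$ and $\tau_0=\int\sigma p_0\,d\sigma$. Bounds in $y$ are understood almost everywhere. The letters $C,c$ denote positive constants, which in Section~2 may depend on $T$, on the coefficients and on bounds for the data. The heat kernel $\G_a$ is the law of $\sqrt{2a}\,Z$, where $Z$ is a standard Gaussian variable with distribution function $\Phi$. Finally,
\[
E_z=\{x\in\RR:\ |x+z|>1\}.
\]

\section{Existence and uniqueness of weak solutions for $\mu\ge0$}

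The transport term in \eqref{sysp} disappears if we set
\begin{equation}\label{frame}
\chi(t,y)=G_0\Big(\partial_y\int_0^tu\,ds+\int_0^tV\,ds\Big),\qquad P(t,y,x)=p\big(t,y,x+\chi(t,y)\big).
\end{equation}
For fixed $y$, the equation becomes
\begin{equation}\label{meso}
\partial_tP=\alpha\Gamma\,\partial^2_{xx}P-\un_{E_{\chi(t)}}P+\Gamma\,\delta_{-\chi(t)},\qquad \Gamma(t)=\int_{E_{\chi(t)}}P(t,x)\,dx .
\end{equation}
Given $\chi\in L^1_{\rm loc}(\RR^+)$, a \emph{solution driven by $\chi$} is a curve of probability densities $P\in C^0(\RR^+;L^1(\RR))$ that satisfies \eqref{meso} in the sense of distributions.

\begin{definition}\label{def}
A weak solution to \eqref{sys} is a measurable pair $(u;p)$ with the following properties. We have $u\in C^0(\RR^+;L^2(\Omega))$ and $\int_0^tu\,ds\in C^0(\RR^+;H^1_0(\Omega))$. For a.e.\ $y$, $P(\cdot,y)$ is a solution driven by $\chi(\cdot,y)$ with $P(0,y)=p_0(y)$. Lastly, for all $t\ge0$,
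\begin{equation}\label{mom}
\rho\,\big(u(t)-u_0+V(t)y\big)=\partial_y\Big(\nu\chi(t)+\int_0^t\tau\,ds\Big)\quad\text{in }\mathcal D'(\Omega),\qquad \nu:=\mu/G_0 .
\end{equation}
\end{definition}
Equation \eqref{mom} is \eqref{sysu} integrated in time, so the solutions of \cite{CCGL} are weak solutions.

A \emph{modulus} is a continuous, increasing, concave function $\omega$ on $\RR^+$ with $\omega(0)=0$. We call it \emph{admissible} if
\[
\int_0^1\frac{r\,dr}{\omega(r)^2}=+\infty .
\]
A function $0\le q\in L^1(\RR)$ is said to satisfy $(H_\omega)$ if
\[
\int_Jq\le\omega(|J|)\Big(\int_{E_z}q\Big)^{1/2}\quad\text{for all $z\in\RR$ and all bounded intervals }J\subset E_z .
\]

\begin{theorem}\label{main}
Let $\mu\ge0$. Assume \eqref{data} and
\begin{equation}\label{weakhyp}
\left\{\begin{array}{l}
\text{for a.e. $y$, either $D(p_0(y))>0$, or $p_0(y)$ satisfies $(H_\omega)$}\\
\text{for an admissible modulus $\omega$, which may depend on $y$.}
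\end{array}\right.
\end{equation}
Then \eqref{sys} has a global weak solution, with $\tau\in C^0(\RR^+;L^2(\Omega))$ and $p\in L^\infty(\Omega_T\times\RR)$ for all $T$. The weak solution is unique in each of the following cases:
\begin{itemize}
\item[(a)] $\mu\ge0$, and $p_0(y)$ satisfies $(H_\omega)$ for an admissible $\omega$ independent of $y$;
\item[(b)] $\mu>0$ and $\inf_yD(p_0(y))>0$;
\item[(c)] $\mu=0$, $\inf_yD(p_0(y))>0$, $u_0,\tau_0\in C^0([0,1])$ and $u_0(0)=u_0(1)=0$.
\end{itemize}
In cases (b) and (c), $p(t)$ satisfies \eqref{strict} for every $t>0$, with some $\eta(t)>0$.

For data as in (a) or (c), the solution with viscosity $\mu$ converges to the inviscid one as $\mu\to0$. The convergence holds in $C^0([0,T];L^2(\Omega))$ for $u$ and $\tau$, and in $L^1(\Omega_T\times\RR)$ for $p$.
\end{theorem}

Let us comment on the hypotheses. Condition \eqref{strict} implies (a) with $\omega(r)=\|p_0\|_\infty\sqrt{\alpha/\eta}\;r$. Hence the inviscid problem is well-posed for all the data considered in \cite{CCGL}.

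Case (a) requires no lower bound on $D(p_0)$. If $q\ge0$ is $K$-Lipschitz, then $\int_{E_z}q\ge q(x)^2/(2K)$ for all $x\in E_z$, and $(H_\omega)$ holds with $\omega(r)=\sqrt{2K}\,r$. So every $p_0$ that is Lipschitz in $\sigma$, uniformly in $y$, is covered, whether jammed or not.

The statement that \eqref{strict} holds at positive times proves, in cases (b) and (c), a property for which \cite{CCGL} reports numerical evidence.

Section~3 shows that the admissibility of $\omega$ in (a) and the continuity of $\tau_0$ in (c) cannot be dropped. We do not know whether existence holds without \eqref{weakhyp}, nor whether the lower bound in (b) has to be uniform.

\medskip
The proof proceeds as follows. Section~\ref{s:meso} collects the basic properties of \eqref{meso}, and Section~\ref{s:stab} contains two stability estimates with respect to $\chi$. Uniqueness is deduced in Section~\ref{s:uniq}. Section~\ref{s:ex} proves a compactness result, uniform in $\mu$, which gives existence and the inviscid limit.

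\subsection{The mesoscopic equation with a rough strain}\label{s:meso}

Let $P$ be driven by $\chi$, and let $q_0=P(0)$ be bounded with a finite first moment. Set $A(t)=\alpha\int_0^t\Gamma$ and, for fixed $t$, $a(s)=A(t)-A(s)$. We shall often use the change of variables $\Gamma(s)\,ds=-da/\alpha$. Duhamel's formula reads
\begin{equation}\label{duh}
\begin{gathered}
P(t)=Q(t)-\int_0^t\G_{a(s)}*\big(\un_{E_{\chi(s)}}P(s)\big)\,ds,\\
Q(t)=\G_{A(t)}*q_0+R(t),\qquad R(t)=\int_0^t\Gamma(s)\,\G_{a(s)}(\cdot+\chi(s))\,ds .
\end{gathered}
\end{equation}
It may also be written
\begin{equation}\label{duh2}
P(t)=e^{-t}\G_{A(t)}*q_0+\int_0^te^{s-t}\,\G_{a(s)}*\big(\un_{\RR\setminus E_{\chi(s)}}P(s)+\Gamma(s)\delta_{-\chi(s)}\big)\,ds .
\end{equation}
The comparison estimates of \cite{CCG,CCGL} therefore remain true:
\begin{equation}\label{comp}
e^{-t}Q(t)\le P(t)\le Q(t)\le\|q_0\|_\infty+\sqrt{t/(\pi\alpha)},\qquad
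\Gamma(t)\ge\frac{e^{-t}}2\int_{E_{\chi(t)}}q_0 .
\end{equation}
The last one holds because each point of $E_z$ is the endpoint of a half-line contained in $E_z$.

As in \cite{CCGL}, we split the average stress into $m=\int_{|\sigma|\le1}\sigma p\,d\sigma$ and $n=\int_{|\sigma|>1}\sigma p\,d\sigma$. The first moment of $Q(t)$ is locally bounded in $t$, since $\chi\in L^1_{\rm loc}$. Taking first moments in \eqref{duh}, we get
\begin{equation}\label{tau}
\tau=\tau_0+\chi-\int_0^tn\,ds,\qquad n=\tau-m,\qquad |m|\le1 .
\end{equation}
By \eqref{comp} and \eqref{tau}, every weak solution satisfies $\tau\in C^0(\RR^+;L^2(\Omega))$ and $p\in L^\infty(\Omega_T\times\RR)$.

For $q\in L^1(\RR)$, let $N(q)$ be the supremum of $|\int_Jq|$ over all intervals $J$, bounded or not. If $0\le q\le M$, then $N(q(\cdot-h)-q)\le M|h|$. Applying \eqref{duh} between two times, we deduce
\begin{equation}\label{holder}
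N(P(t)-P(s))\le C|t-s|^{1/2}\qquad(s,t\le T).
\end{equation}
Moreover $\sigma\un_{|\sigma|\le1}=\int_0^1(\un_{(r,1]}-\un_{[-1,-r)})\,dr$. Hence the values of $m$ and $\Gamma$ in two states $(P,\chi)$ and $(P',\chi')$ with bounded densities satisfy
\begin{equation}\label{obs}
|m-m'|+|\Gamma-\Gamma'|\le4N(P-P')+C|\chi-\chi'| .
\end{equation}

\begin{lemma}\label{closure}
Let $P_j$ be driven by $\chi_j$. Assume that $\chi_j\to\chi$ a.e., and that $P_j(0)$ is bounded in $L^\infty$ and converges in $L^1$. Then, along a subsequence, $P_j(t)\to P(t)$ in $L^1$ for all $t$, where $P$ is driven by $\chi$.
\end{lemma}

\begin{pf}{Lemma \ref{closure}}
By \eqref{comp}, \eqref{holder} and Ascoli's theorem, a subsequence converges weakly-$*$ in $L^\infty$, for all $t$, to some $P(t)$. Then $\Gamma_j\to\Gamma:=1-\int_{\RR\setminus E_\chi}P$ a.e. The limit solves the first equation of \eqref{meso} with this $\Gamma$. Hence it satisfies \eqref{duh} and is continuous in $L^1$. Its mass obeys $\frac d{dt}\int P=1-\int P$, so it equals one, and $P$ is driven by $\chi$.

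By dominated convergence, $Q_j(t)\to Q(t)$ in $L^1$; here we use that $\Gamma=0$ a.e.\ on $\{a=0\}$. Subtracting the formulas \eqref{duh}, we find that $e(t)=\limsup_j\|P_j(t)-P(t)\|_{L^1}$ satisfies $e(t)\le\int_0^te$. Thus $e=0$.
\end{pf}

The next lemma controls the reinjected part $R$, with no lower bound on $\Gamma$.

\begin{lemma}\label{reinj}
For $0\le f\in L^\infty(0,t)$ and a measurable function $r$ on $(0,t)$, set
\[
\ell(s)=\sqrt{2\alpha}\,\|f\|_{L^2(s,t)},\qquad B(f,r)=\int_{\{\ell>0\}}f(s)^2\,\Phi\big(r(s)/\ell(s)\big)\,ds .
\]
Then $\big|\sqrt{B(f_1,r_1)}-\sqrt{B(f_0,r_0)}\big|\le C(\alpha)\,\eps$, where $\eps=\|f_1-f_0\|_{L^2}+\|r_1-r_0\|_{L^\infty}$.
\end{lemma}

\begin{pf}{Lemma \ref{reinj}}
Interpolate $(f,r)$ linearly with a parameter $\lambda\in[0,1]$. The set $\{\ell>0\}$ is the same for all $\lambda\in(0,1)$. Since $f=0$ a.e.\ on $\{\ell=0\}$, $B$ is continuous on $[0,1]$. We have $|\partial_\lambda\ell|\le\sqrt{2\alpha}\,\eps$ by the triangle inequality, and $(1+|x|)\Phi'(x)\le C\Phi(x)^{3/4}$ on $\RR$. Hence
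\[
\int\big|\partial_\lambda\big(f^2\Phi(r/\ell)\big)\big|\,ds\le2\eps\sqrt B+C\eps\int f^2\,\ell^{-1}\,\Phi(r/\ell)^{3/4}\,ds .
\]
Now $f^2ds=-\ell\,d\ell/\alpha$. The set $\{\ell\le\sqrt B\}$ thus contributes at most $\sqrt B/\alpha$ to the last integral. By H\"older's inequality, its complement contributes at most
\[
B^{3/4}\Big(\int_{\ell>\sqrt B}f^2\ell^{-4}\,ds\Big)^{1/4}\le B^{3/4}(2\alpha B)^{-1/4}.
\]
So $|\partial_\lambda B|\le C\eps\sqrt B$, and the lemma follows.
\end{pf}

The mass of $R(t)$ on a half-line with endpoint $x$ is $B(\sqrt\Gamma,\pm(x+\chi))$. A bounded interval in $E_z$ is the difference of two half-lines contained in $E_z$. Lemma~\ref{reinj} therefore shows that $R(t)$ satisfies $(H_\omega)$ with $\omega(r)=Cr$.

\subsection{The mesoscopic solution is stable with respect to the strain}\label{s:stab}

In this section $P_1$ and $P_2$ are driven by $\chi_1$ and $\chi_2$, and start from the same bounded density $q_0$. We may assume that $\omega(r)\ge r$, because $\omega(r)+r$ is admissible whenever $\omega$ is.

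\begin{proposition}\label{stab1}
Let $q_0$ satisfy $(H_\omega)$, and set $\eps(t)=\|\chi_1-\chi_2\|_{L^\infty(0,t)}+\|\sqrt{\Gamma_1}-\sqrt{\Gamma_2}\|_{L^2(0,t)}$. Then, at a.e.\ time $t\le T$,
\[
N(P_1-P_2)+|m_1-m_2|+\big|\sqrt{\Gamma_1}-\sqrt{\Gamma_2}\big|\le C\,\omega(\eps(t)).
\]
\end{proposition}

\begin{pf}{Proposition \ref{stab1}}
Fix $t_0\le T$ such that $|\chi_1(t_0)-\chi_2(t_0)|\le\eps(t_0)$, which is true for a.e.\ $t_0$. Take $\eps>\eps(t_0)$ and set $\varpi=\omega(\eps)$. The left-hand side is bounded, so we may assume $\varpi\le1$. Define
\[
N_z(q)=\sup\Big\{\Big|\int_Jq\Big|:\ J\subset E_z\text{ an interval}\Big\},\qquad W(t,z)=\Big(\int_{E_z}Q_1(t)\Big)^{1/2}.
\]
We shall prove that
\begin{equation}\label{claim}
N_z\big(P_1(t)-P_2(t)\big)\le C\varpi\,\big(W(t,z)+\varpi\big)\qquad(t\le t_0,\ z\in\RR).
\end{equation}

\step{Step 1: The weight.} Property $(H_\omega)$ is invariant under translations. By Jensen's inequality it is therefore preserved by convolution with $\G_a$. Together with the remark after Lemma~\ref{reinj}, this shows that $Q_1(t)$ satisfies $(H_{C\omega})$. The set $E_z\setminus E_{z'}$ is an interval of length at most $|z-z'|$, so that $W(t,z)^2-W(t,z')^2\le C\omega(|z-z'|)W(t,z)$. Hence
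\begin{equation}\label{Wmod}
|W(t,z)-W(t,z')|\le C\omega(|z-z'|).
\end{equation}
For $s\le t\le t_0$, let $\ell_i=\sqrt{2a_i(s)}=\sqrt{2\alpha}\,\|\sqrt{\Gamma_i}\|_{L^2(s,t)}$. Then $|\ell_1-\ell_2|\le C\eps$, and concavity gives $\omega(|\ell_1-\ell_2||Z|)\le C\varpi(1+|Z|)$. Since $Q_1(t)\ge\G_{a_1(s)}*Q_1(s)$, Jensen's inequality and \eqref{Wmod} yield
\begin{equation}\label{Wheat}
\EE\,W(s,z+\ell_1Z)\le W(t,z),\qquad \EE\,W(s,z+\ell_2Z)\le W(t,z)+C\varpi .
\end{equation}

\step{Step 2: Changing the heat kernel.} Let $0\le q\le Q_1(s)$, and let $J\subset E_z$ be an interval. The quantity $\int_{J-h'}q-\int_{J-h}q$ is a difference of integrals over at most two intervals of length $|h-h'|$. Each of them lies, up to an endpoint, in $E_{z+h}$ or in $E_{z+h'}$. Its absolute value is thus at most
\[
C\omega(|h-h'|)\big(W(s,z+h)+\omega(|h-h'|)\big).
\]
Take $h=\ell_1Z$ and $h'=\ell_2Z$, and average. By the Cauchy--Schwarz inequality and the bound $\EE\,W(s,z+\ell_1Z)^2\le W(t,z)^2$, we obtain
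\begin{equation}\label{kern}
N_z\big((\G_{a_2(s)}-\G_{a_1(s)})*q\big)\le C\varpi\,\big(W(t,z)+\varpi\big).
\end{equation}

\step{Step 3: Proof of \eqref{claim}.} With $k_i=\un_{E_{\chi_i(s)}}$, formula \eqref{duh} gives
\begin{align}
P_2(t)-P_1(t)={}&(\G_{A_2(t)}-\G_{A_1(t)})*q_0+\big(R_2(t)-R_1(t)\big)-\int_0^t(\G_{a_2}-\G_{a_1})*(k_1P_1)\,ds\nonumber\\
&-\int_0^t\G_{a_2}*\big((k_2-k_1)P_1+k_2(P_2-P_1)\big)\,ds .\label{split}
\end{align}
The first and third terms satisfy the bound in \eqref{claim}, by \eqref{kern}. So does the second: by Lemma~\ref{reinj}, the masses of $R_1$ and $R_2$ on a half-line contained in $E_z$ differ by at most $C\eps(W(t,z)+\eps)$.

Let $K(t)=\sup_zN_z(P_1(t)-P_2(t))/(W(t,z)+\varpi)$, which is at most $1/\varpi$. The function $k_2-k_1$ is supported in two intervals of length at most $\eps$, and $k_2$ is the indicator of two half-lines. Hence
\[
N_z\big((k_2-k_1)P_1(s)+k_2(P_2-P_1)(s)\big)\le C\big(\varpi+K(s)\big)\big(W(s,z)+\varpi\big).
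\]
Since $N_z(\G_{a_2}*q)\le\EE\,N_{z+\ell_2Z}(q)$, we deduce from \eqref{Wheat} that $K(t)\le C\varpi+C\int_0^tK$. The Gronwall lemma gives \eqref{claim}.

\step{Step 4: Conclusion.} As $N=\sup_zN_z$ and $W^2\le1+T$, \eqref{claim} and \eqref{obs} give $N(P_1-P_2)+|m_1-m_2|\le C\varpi$ at time $t_0$. At the same time,
\[
|\Gamma_1-\Gamma_2|\le2N_{\chi_2}(P_1-P_2)+\int|k_1-k_2|P_1\le C\varpi\big(W(t_0,\chi_1)+\varpi\big)\le C\varpi\big(\sqrt{\Gamma_1}+\varpi\big),
\]
by \eqref{claim}, \eqref{Wmod} and \eqref{comp}. Whether $\sqrt{\Gamma_1}\ge\varpi$ or not, it follows that $|\sqrt{\Gamma_1}-\sqrt{\Gamma_2}|\le C\varpi$. It remains to let $\eps\downarrow\eps(t_0)$.
\end{pf}

The second estimate does not use $(H_\omega)$.

\begin{proposition}\label{stab2}
Assume that $A_1(t)\ge ct$ on $[0,T]$. Set $\eps'(t)=\|\chi_1-\chi_2\|_{L^\infty(0,t)}+\|\Gamma_1-\Gamma_2\|_{L^1(0,t)}$ and $\Lambda(r)=r\log(e+1/r)$. Then, at a.e.\ time $t\le T$,
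\[
N(P_1-P_2)+|m_1-m_2|+|\Gamma_1-\Gamma_2|\le C\,t^{-1/2}\,\Lambda(\eps'(t)).
\]
\end{proposition}

\begin{pf}{Proposition \ref{stab2}}
Let $\eps=\eps'(t)$. We bound the terms of \eqref{split} in the norm $N$. The first is at most $C|\sqrt{A_1}-\sqrt{A_2}|\le C\eps/\sqrt t$. The total variation of $\G_{a_2}-\G_{a_1}$ is at most $C\min(1,\eps/a_1)$. That of $\G_{a_1}(\cdot+\chi_2)-\G_{a_1}(\cdot+\chi_1)$ is at most $C\eps/\sqrt{a_1}$. Since $k_1P_1$ has mass $\Gamma_1$, the second and third terms are bounded by
\[
\eps+C\int_0^t\Gamma_1\Big(\min\big(1,\frac\eps{a_1}\big)+\frac\eps{\sqrt{a_1}}\Big)ds\le\eps+C\int_0^{\alpha T}\Big(\min\big(1,\frac\eps a\big)+\frac\eps{\sqrt a}\Big)da\le C\Lambda(\eps).
\]
The last term is at most $C\eps+2\int_0^tN(P_1-P_2)\,ds$. As $\Lambda$ is increasing, the Gronwall lemma and \eqref{obs} conclude the proof.
\end{pf}

\begin{corollary}\label{uniq}
Let $S$ be either $\Omega$ or a single point. Consider two measurable families $(P_i,\chi_i)(\cdot,y)$, $y\in S$, with the same uniformly bounded initial densities, such that
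\begin{equation}\label{feedback}
\|\chi_1(t)-\chi_2(t)\|_{L^\infty(S)}\le C\int_0^t\|m_1(s)-m_2(s)\|_{L^\infty(S)}\,ds\qquad(t\le T).
\end{equation}
Assume either that the initial densities satisfy $(H_\omega)$ for one admissible $\omega$, or that $A_1(t,y)\ge ct$ on $[0,T]\times S$. Then the two families coincide on $[0,T]$.
\end{corollary}

\begin{pf}{Corollary \ref{uniq}}
In the first case, $e(t)=\|\eps(t,\cdot)\|^2_{L^\infty(S)}$ is bounded and satisfies $e(t)\le C\int_0^t\omega(\sqrt{e})^2\,ds$. In the second, $e(t)=\|\eps'(t,\cdot)\|_{L^\infty(S)}$ satisfies $e(t)\le C\int_0^ts^{-1/2}\Lambda(e)\,ds$. Neither $\omega(\sqrt r)^{-2}$ nor $1/\Lambda(r)$ is integrable at $0$, so $e=0$ by Osgood's lemma. The propositions then give $P_1=P_2$.
\end{pf}

\subsection{The weak solution is unique}\label{s:uniq}

For given $n$, equations \eqref{mom} and \eqref{tau} form a linear system. Its properties are stated in the next lemma and proved in the Appendix. We set $c_s=\sqrt{G_0/\rho}$, $\beta_\mu(t)=1-e^{-t/\nu}$ for $\mu>0$, and $\beta_0=1$. The symbol $\star$ denotes convolution in time on $(0,t)$.

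\begin{lemma}\label{lin}
Fix $u_0$, $\tau_0$ and $V$. For $\mu\ge0$ and $n\in L^2(\Omega_T)$, equation \eqref{mom} with $\tau=\tau_0+\chi-\int_0^tn$ has a unique solution $u$ in the class of Definition~\ref{def}. The functions $u,\chi\in C^0([0,T];L^2)$ depend continuously on $(\mu,n)$, and
\begin{equation}\label{rep}
\chi=\chi^0_\mu+\beta_\mu\star n-\T_\mu n,\qquad \T_\mu n=K_\mu\star n ,
\end{equation}
where $\chi^0_\mu$ corresponds to $n=0$ and the operators $K_\mu(t)$ have norm at most one on $L^2(\Omega)$. Moreover:
\begin{itemize}
\item[(i)] If $\mu>0$, then $\chi^0_\mu\in H^1(0,T;L^2)$, and $K_\mu(t)$ is bounded from $L^2$ to $L^\infty$ uniformly in $t$.
\item[(ii)] Extend $n$ and $\tau_0$ as even $2$-periodic functions of $y$, and $u_0$ as an odd one. With $r_\pm=\frac12(\tau_0\mp\rho c_su_0)$,
\[
\T_0n(t,y)=\frac12\sum_\pm\int_0^tn(t-s,y\pm c_ss)\,ds,\qquad \tau_0+\chi_0^0=r_+(y-c_st)+r_-(y+c_st)+r_V,
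\]
where $|r_V(t,y)|\le C\int_0^t(|V|+|\dot V|)\,ds$.
\item[(iii)] Let $\mu_j\to\mu$. If $(n_j)$ is bounded and equicontinuous in $C^0([0,T];L^2)$ and converges weakly to $\bar n$, then $\T_{\mu_j}n_j\to\T_\mu\bar n$ in $C^0([0,T];L^2)$.
\end{itemize}
\end{lemma}

By \eqref{tau} and \eqref{rep}, every weak solution satisfies the Volterra equation
\begin{equation}\label{volt}
n=\tau_0+\chi^0_\mu+(\beta_\mu-1)\star n-\T_\mu n-m .
\end{equation}
Its kernel is bounded both on $L^2(\Omega)$ and on $L^\infty(\Omega)$. For two solutions with the same data, the Neumann series therefore gives
\[
\|(n_1-n_2)(t)\|_\infty\le\|(m_1-m_2)(t)\|_\infty+C\int_0^t\|m_1-m_2\|_\infty\,ds.
\]
By \eqref{rep}, \eqref{feedback} holds with $S=\Omega$. Corollary~\ref{uniq} gives uniqueness in case (a). In cases (b) and (c), it applies thanks to the following lemma.

\begin{lemma}\label{active}
In cases (b) and (c), every weak solution satisfies $A(t,y)\ge ct$ on $\Omega_T$.
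\end{lemma}

\begin{pf}{Lemma \ref{active}}
Since $A$ is nondecreasing in $t$, it is enough to consider small times. Let $M=\|p_0\|_\infty$. The function $F_y(z)=\int_{E_z}p_0(y)$ is $M$-Lipschitz, and $F_y(0)\ge\eta_0$ for some $\eta_0\in(0,1]$. Call $t$ \emph{bad} for $y$ if $F_y(\chi(t,y))<\eta_0/2$. At all other times, $\Gamma\ge\eta_0e^{-t}/4$ by \eqref{comp}.

In case (c), the functions $r_\pm$ are continuous and periodic, and $n$ is bounded by \eqref{volt}. Hence $\chi(t,\cdot)\to0$ uniformly as $t\to0$, and there is an interval $[0,t_1]$ with no bad times.

In case (b), $\tau_0$ may be unbounded. We use the function $\Theta=\nu\chi+\int_0^t\tau$, a time-integrated analogue of the auxiliary function of \cite{BHLL}. By \eqref{mom}, $\Theta\in C^0([0,T];H^1(\Omega))$, and $\Theta(0)=0$. By \eqref{tau}, $I=\int_0^t\tau$ solves
\[
\partial_tI+(1+1/\nu)I=\tau_0+\Theta/\nu+\int_0^tm\,ds .
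\]
Since $\chi=(\Theta-I)/\nu$, there is $t_1>0$ such that, on $[0,t_1]\times\Omega$,
\[
|\chi(t,y)+b(t)\tau_0(y)|\le\delta:=\min\Big(\frac12,\frac{\eta_0}{4M}\Big),\qquad b(t)=\frac{1-e^{-(1+1/\nu)t}}{1+\nu}.
\]
Let $t,t'\le t_1$ be bad for $y$. Then $|\chi(t)|>2\delta$, so $b(t)|\tau_0|\ge\delta$. The intervals $\RR\setminus E_{\chi(t)}$ and $\RR\setminus E_{\chi(t')}$ each carry more than half of the mass of $p_0(y)$, so they meet. Thus $|\chi(t)-\chi(t')|\le2$ and $|b(t)-b(t')||\tau_0|\le3$. It follows that $b(t')\le(1+3/\delta)b(t)$. Since $b(t)$ is comparable to $t$, we get $t'\le Kt$ with $K\ge1$ independent of $y$.

The bad times thus lie in an interval $[s_0,Ks_0]$. The complement of such an interval in $[0,t]$ has measure at least $t/K$, which proves the lemma.
\end{pf}

By \eqref{comp}, $\int_{E_z}P(t)\ge e^{-t}\,\PP(\sqrt{2A(t)}\,|Z|>1)$ for all $z$. Lemma~\ref{active} therefore also shows that $p(t)$ satisfies \eqref{strict} for $t>0$.

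\subsection{Global-in-time existence and the inviscid limit}\label{s:ex}

\begin{proposition}\label{compact}
Assume \eqref{data} and \eqref{weakhyp}. Let $(u_j;p_j)$ be weak solutions with viscosities $\mu_j\to\mu\ge0$ and data $V$, $u_0$, $p_0^j$. Suppose that the $p_0^j$ are uniformly bounded, have the same average stress $\tau_0$ as $p_0$, and that $p_0^j(y)\to p_0(y)$ in $L^1(\RR)$ for a.e.\ $y$.

Then a subsequence converges to a weak solution with viscosity $\mu$ and data $V$, $u_0$, $p_0$. For every $T$, the convergence holds in $C^0([0,T];L^2)$ for $u_j$ and $\tau_j$, in $L^2(\Omega_T)$ for $n_j$, and in $L^1(\Omega_T\times\RR)$ for $p_j$.
\end{proposition}

\begin{pf}{Proposition \ref{compact}}
By a diagonal argument we may fix $T$.

\step{Step 1: The nonlocal part of the strain is compact.} By \eqref{volt}, $(n_j)$ is bounded in $L^\infty(0,T;L^2)$. Let $\Delta_h$ denote the time increment of step $h$. From \eqref{tau}--\eqref{obs} and \eqref{rep},
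\begin{align*}
\|\Delta_hn_j(t)\|_{L^2}&\le C\|\Delta_h\chi_j(t)\|_{L^2}+C\sqrt h,\\
\|\Delta_h\chi_j(t)\|_{L^2}&\le\|\Delta_h\chi^0_{\mu_j}(t)\|_{L^2}+Ch+2\int_0^t\|\Delta_hn_j(s)\|_{L^2}\,ds .
\end{align*}
The sequence $\chi^0_{\mu_j}$ converges in $C^0([0,T];L^2)$. By the Gronwall lemma, $(n_j)$ is thus equicontinuous. By Lemma~\ref{lin}(iii), along a subsequence,
\[
\zeta_j:=\chi^0_{\mu_j}-\T_{\mu_j}n_j\longrightarrow\zeta:=\chi^0_\mu-\T_\mu\bar n\quad\text{in }C^0([0,T];L^2),
\]
with $\bar n\in L^\infty(0,T;L^2)$. We may also assume that $\zeta_j\to\zeta$ a.e.\ and that $\sup_j|\zeta_j|\in L^2(\Omega_T)$.

For a.e.\ $y$ we have
\begin{equation}\label{leb}
\int_0^t|\zeta(s,y)|\,ds=o(t)\qquad(t\to0).
\end{equation}
If $\mu>0$, this follows from Lemma~\ref{lin}(i). If $\mu=0$, it holds for $\chi_0^0$ at the Lebesgue points of $r_\pm$, while
\[
\int_0^t|\T_0\bar n(s,y)|\,ds\le C\int_0^t\int_{|y'-y|<c_st}|\bar n|\,dy'\,ds\le Ct^{3/2}.
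\]

\step{Step 2: A problem at fixed $y$.} Consider the following problem for $n\in L^2(0,T)$ and $P$:
\begin{equation}\label{local}
\chi=\zeta+\beta_\mu\star n,\qquad n=\tau_0+\zeta+(\beta_\mu-1)\star n-m,\qquad P\text{ driven by }\chi,\quad P(0)=p_0(y).
\end{equation}
Any two solutions satisfy \eqref{feedback} with $S=\{y\}$. If $D(p_0(y))>0$, then \eqref{comp} and \eqref{leb} give, for small $t$,
\[
A(t)\ge\frac{e^{-t}}2\Big(t\,D(p_0(y))-\alpha\|p_0\|_\infty\int_0^t|\chi|\,ds\Big)\ge c(y)\,t .
\]
Otherwise $p_0(y)$ satisfies $(H_\omega)$ with $\omega$ admissible. In both cases Corollary~\ref{uniq} applies. So \eqref{local} has at most one solution, for a.e.\ $y$.

\step{Step 3: Convergence.} For a.e.\ $y$, $(n_j,P_j)(\cdot,y)$ solves \eqref{local} with $\zeta_j,\mu_j,p_0^j$ in place of $\zeta,\mu,p_0$. In particular,
\begin{equation}\label{dom}
|n_j|\le C\Big(1+|\tau_0|+|\zeta_j|+\int_0^T|\zeta_j|\,ds\Big).
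\end{equation}
Fix such a $y$. From any subsequence we can extract another along which $n_j(\cdot,y)\rightharpoonup n$ in $L^2(0,T)$. Then $\beta_{\mu_j}\star n_j\to\beta_\mu\star n$ pointwise, so $\chi_j$ converges a.e. By Lemma~\ref{closure} and \eqref{obs}, after a further extraction, the limit solves \eqref{local}.

By Step 2, this limit does not depend on the extraction. The whole sequence selected in Step 1 therefore converges: for a.e.\ $(t,y)$, we have $\chi_j\to\chi$, $n_j\to n$, and $P_j\to P$ in $L^1(\RR)$. In particular the limits are measurable. By \eqref{dom}, $n_j\to n$ in $L^2(\Omega_T)$. Lemma~\ref{lin} then gives the convergence of $u_j$ and $\tau_j$, and \eqref{mom} in the limit. Comparing \eqref{local} with \eqref{tau} shows that $\lim\tau_j$ is the average stress of the limit $p$. Finally, $p_j\to p$ in $L^1(\Omega_T\times\RR)$ by dominated convergence.
\end{pf}

\noindent\textbf{End of the proof of Theorem \ref{main}:}
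Take $\mu_j=\mu+1/j$ and
\[
p_0^j=\Big(1-\frac1j\Big)p_0+\frac1j\,\G_1(\sigma-\tau_0(y)).
\]
These data satisfy \eqref{data} and \eqref{strict}, so the theorem of \cite{CCGL} provides solutions $(u_j;p_j)$. Proposition~\ref{compact} yields a weak solution with data $p_0$. The same proposition with $p_0^j=p_0$ and $\mu_j\to0$, together with uniqueness for $\mu=0$, gives the inviscid limit. The other assertions were proved in Sections~\ref{s:meso} and~\ref{s:uniq}.\hfill$\diamondsuit$

\section{Two cases of non-uniqueness}

\subsection{The case of a non-admissible modulus}

The first example rests on the spontaneous fluidization of a jammed state found in \cite{CCG}.

\begin{proposition}\label{sharp}
Let $\mu\ge0$, and let $\omega$ be a modulus that is not admissible. There is a bounded density $q_0$, satisfying $(H_{C\omega})$ for some $C$, such that the data $V=0$, $u_0=0$, $p_0(y)=q_0$ generate infinitely many weak solutions.
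\end{proposition}

\begin{pf}{Proposition \ref{sharp}}
Replace $\omega$ by a multiple of $\min(\omega(r),\sqrt r)$, so that $\omega(1)=1$ and $\omega(r)^2\le Cr$. This modulus is still not admissible. Let $q_0(\sigma)=(\omega\omega')(1-|\sigma|)\un_{|\sigma|<1}$. This even probability density is bounded, because $\omega'(r)\le\omega(r)/r$. The function $(\int_x^\infty q_0)^{1/2}$ equals $\omega(1-x)/\sqrt2$ on $[0,1]$ and is Lipschitz on $[-1,0]$. It thus has modulus of continuity $C\omega$, which by symmetry gives $(H_{C\omega})$.

By \cite[Theorem 1.1]{CCG}, a bounded density with finite first moment and $D>0$ generates a solution driven by $\chi=0$, which is unique in $L^\infty_t(L^1\cap L^2)\cap L^2_t(H^1)$. For $j\ge2$, let $P_j$ be this solution for $(1-1/j)q_0+\G_1/j$. It is even by uniqueness. For $0<t\le\min(1,1/\alpha)$, \eqref{comp} gives $A_j>0$ and
\[
\dot A_j\ge c\int_{E_0}\G_{A_j}*q_0\ge c\,\omega\big(\sqrt{A_j}\big)^2,\qquad\text{hence}\qquad\int_0^{A_j(t)}\frac{da}{\omega(\sqrt a)^2}\ge ct .
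\]
The integral converges at $0$. Lemma~\ref{closure} therefore produces an even solution starting from $q_0$, with $A(t)>0$ for all $t>0$. As $q_0$ is also stationary, we may wait an arbitrary time before following this solution. All the resulting curves have $\tau=0$, so they solve \eqref{sys} with $u=0$.
\end{pf}

\subsection{The case $\mu=0$ with a discontinuous initial stress}

In view of (b) and (c), one might expect $\inf_yD(p_0(y))>0$ to imply uniqueness in all cases. This is false.

\begin{theorem}\label{counter}
Let $\mu=0$, $\rho=G_0=\alpha=1$ and $V=0$. There are data satisfying \eqref{data} and $\inf_yD(p_0(y))>0$ for which \eqref{sys} has two distinct weak solutions. One can take $u_0$ Lipschitz and zero at the walls, and $\tau_0$ with only two values.
\end{theorem}

The idea is as follows. We place thin layers $Y_k$ accumulating at a point. They are initially fluid, but elastic waves unload them almost at once. The layers contain essentially no three-term arithmetic progression, so two of these waves never again meet inside a layer, and the layers stay nearly jammed. A further wave then brings each $Y_k$ just above its threshold. The layer $Y_k$ fluidizes unless $Y_{k+1}$ has already done so, since in that case $Y_{k+1}$ weakens the wave. Both alternating patterns are compatible with this rule.

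\paragraph{The data.} We shift the origin so that $\Omega=(-\frac12,\frac12)$. Let $c_0=\frac18\PP(Z>3)$ and $\kappa=c_0/4$. We fix a small absolute constant $h>0$, and then a large integer $k_0$. The constants $C,c$ below do not depend on $k_0$, on $k\ge k_0$, or on the solution considered. Set
\[
d_k=10^{-k},\quad \theta_k=d_{k+3},\quad \eps_k=3^{-k^3}d_{k+2},\quad w_k=2^{k^3}\eps_k,\quad \delta_k=\sqrt{w_k},\quad g_k=d_k^{5/4}w_{k+1}.
\]
Since $\log3/\log(3/2)\in(\frac52,3)$, for large $k$ we have
\begin{equation}\label{scales}
d_k=w_k^{o(1)},\quad g_k=w_k^{1+o(1)},\quad w_k^3\le\eps_k\le w_k^{5/2},\quad w_{k+2}+e^{-c/d_k}=o(g_k).
\end{equation}
Let $I_k$ be the set of integers in $[0,3^{k^3})$ whose ternary digits are all $0$ or $1$. It contains no nontrivial three-term progression \cite{ET}, because no carry occurs in $i+i''=2i'$. Define
\[
Y_k=d_k+\bigcup_{i\in I_k}\big(2i\eps_k,(2i+1)\eps_k\big)\subset(d_k,d_k+d_{k+2}),\qquad Y=\bigcup_{k\ge k_0}Y_k .
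\]
Then $|Y_k|=w_k$, and
\begin{equation}\label{AP}
y\in Y_k,\quad y-t\in Y,\quad y+t\in Y\quad\Longrightarrow\quad|t|<\eps_k .
\end{equation}
Indeed, for $t>0$, $y-t>0$ forces $y+t\in Y_k$, and then $y-t\in Y_k$. The three indices in $I_k$ form a progression, so they coincide.

Let $\phi(\theta)=0$ for $\theta\le0$, and
\[
\phi(\theta)=\sup_{k\ge k_0}\big(d_k^{3/2}-\kappa|\theta-\theta_k|\big)\qquad(\theta>0).
\]
For $k_0$ large, $\phi$ is $\kappa$-Lipschitz on $\RR$. We take $u_0(y)=-2\phi(-y)$ for $|y|\le\frac14$, extended as a Lipschitz function vanishing at the walls.

For $y\notin Y$, $p_0(y)$ is the uniform density on $\{2\le|\sigma|\le3\}$. For $y\in Y$, we take $p_0(y,\sigma)=q_{H(y)}(\sigma+2h)$. Here $q_H$ is the probability density with mean zero that is affine on $[-1+\frac32h,1-H]$ and zero elsewhere. The measurable function $H$, with $|H|\le h$, will be chosen later. For $h$ small, $\frac14\le q_H\le1$ on the support. Whatever the choice of $H$,
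\[
\tau_0=-2h\un_Y,\qquad D(p_0)\ge h/8 .
\]

\paragraph{The stress waves.} Consider any weak solution, and write $\T=\T_0$. By \eqref{volt}, $|n|\le C$ for $t\le1$. We work in the triangles $\Delta_k=\{t\ge0,\ |y|+t\le3d_k\}$. The base of $\Delta_k$ meets $Y$ in the set $Y'_k=\bigcup_{j\ge k}Y_j$, of measure at most $2w_k$. By Lemma~\ref{lin}(ii), on $\Delta_{k_0}$,
\begin{equation}\label{dal}
\begin{gathered}
\tau=\tau^Y+\tau^\phi-\T n,\\
\tau^Y=-h\big(\un_Y(y-t)+\un_Y(y+t)\big),\qquad \tau^\phi=\phi(t-y)-\phi(-t-y).
\end{gathered}
\end{equation}
In particular $\tau=\tau^Y+O(t)$, and $|\chi|\le\frac18$ by \eqref{tau}.

Outside $Y$ the material is linear, up to an exponentially small error. Indeed, $P\le Q$ shows that the source measure in \eqref{duh2}, which is supported in $\{|x|\le\frac98\}$, has mass $O(e^{-c/t})$ outside $\{|x|\le\frac12\}$. Also $\{|x|>\frac98\}\subset E_\chi\subset\{|x|>\frac78\}$. Gaussian tail bounds thus give $\un_{E_\chi}P=e^{-t}\G_A*p_0+O(e^{-c/t})$ in $L^1((1+|x|)dx)$. Hence
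\[
n=e^{-t}\chi+O(e^{-c/t})=e^{-t}\Big(\tau+\int_0^tn\,ds\Big)+O(e^{-c/t}).
\]
Solving for $n$, we obtain, for $y\notin Y$,
\begin{equation}\label{bg}
n=\LL\tau+O(e^{-c/t}),\qquad \LL f(t)=e^{-t}f(t)+\int_0^tL(t,s)f(s)\,ds,
\end{equation}
with $L(t,s)=\exp(-t-s+e^{-s}-e^{-t})$.

Let $\MM f=\T(\un_{Y^c}\LL f)$. This operator has norm at most $Cd_k$ on $L^\infty(\Delta_k)$. The same bound holds on the space of functions that vanish at $t=0$ and are Lipschitz in $t$ uniformly in $y$. Let $\lambda>0$ solve $\dot\lambda=-\frac12e^{-t}\lambda$, $\lambda(0)=1$.

\begin{lemma}\label{waves}
There is a function $v$ on $\Delta_{k_0}$, independent of $H$ and of the solution, which is $\frac\kappa2$-Lipschitz in $t$, satisfies $|v|\le Cd_k^2$ on $\Delta_k$, and has the following property. The function $\xi=\tau-\lambda\tau^Y-\tau^\phi-v$ solves
\begin{equation}\label{xi}
(1+\MM)\,\xi=\T\big(\un_Y\LL(\lambda\tau^Y)\big)-\T(\un_Yn)+O(e^{-c/t}).
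\end{equation}
In particular, $|\xi|\le Cw_k$ on $\Delta_k$.
\end{lemma}

\begin{pf}{Lemma \ref{waves}}
Let $r=\lambda\tau^Y-\tau^Y+\T\LL(\lambda\tau^Y)$. By the choice of $\lambda$, the multiples of $\un_Y(y\pm t)$ cancel, and
\[
r=-\frac h2\sum_\pm\int_0^te^{-s}\lambda(s)\,\un_Y\big(y\pm(t-2s)\big)\,ds+\T\Big(\int_0^tL(t,s)\,\lambda\tau^Y(s)\,ds\Big).
\]
Thus $r(0)=0$ and $|r|\le Cw_k$ on $\Delta_k$. Taking $t-2s$ as the variable in the first integral, we see that $r$ is Lipschitz in $t$, with constant an absolute multiple of $h$. The function $\tau^\phi$ vanishes at $t=0$ and is $2\kappa$-Lipschitz.

Define $v=-(1+\MM)^{-1}(r+\MM\tau^\phi)$. It has the stated bounds if $h$ is small and $k_0$ is large. Equation \eqref{xi} follows from \eqref{dal} and \eqref{bg}, and its right-hand side is $O(w_k)$ on $\Delta_k$.
\end{pf}

\paragraph{The response of a layer.}

\begin{lemma}\label{layer}
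For a.e.\ $y\in Y_k$, and for times $\eps_k\le t_1<t_2\le y+2\theta_{k-1}$, the following holds.
\begin{itemize}
\item[(i)] If $\tau-H\le-g_k$ on $(\eps_k,t_2)$, then $A\le2\eps_k$ and $|n|\le C\eps_k$ there.
\item[(ii)] If $\sqrt{2A(t_1)}\le b$, $t_2-t_1\le b$, and $\tau-H\le b$ on $(t_1,t_2)$, then $|n|\le Cb$ there.
\item[(iii)] If $\tau-H\ge-3\kappa(t-t_1)$ on $(t_1,t_2)$, then $n\ge c(t-t_1)$ there.
\end{itemize}
\end{lemma}

\begin{pf}{Lemma \ref{layer}}
Set $\ell=\sqrt{2A}$, so that $\ell\dot\ell=\Gamma$ and $\ell^2\le6d_k$. Since $Y$ is open, $\chi(t,y)\to0$ as $t\to0$. Hence $\ell>0$ for $t>0$, by \eqref{comp}.

From $P\le Q$ we get $|n|\le2\Gamma+Ce^{-c/\ell^2}$. So $\Pi=\int_0^tn$ satisfies $|\Pi|\le C\ell^2\le\ell$. Translated by $\chi=\tau+2h+\Pi$, the support of $p_0(y)$ becomes
\[
\Big[-1+\tfrac32h+\tau+\Pi,\ 1+\varsigma\Big],\qquad \varsigma:=\tau-H+\Pi .
\]
For $t\ge\eps_k$, \eqref{AP} gives $\tau^Y\ge-h$, so the left endpoint exceeds $-1+h/4$. The reinjection points $-\chi(s)$ are at distance at least $\frac34$ from $E_{\chi(t)}$. For $t\ge\eps_k$, \eqref{comp} therefore yields
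\begin{gather}
\Gamma\le\EE(\varsigma+\ell Z)_++Ce^{-c/\ell^2},\label{up}\\
\Gamma\ge c_0\ell\quad\text{and}\quad n\ge c_0\ell-Ce^{-c/\ell^2}\ge\frac{c_0}2\,\ell\qquad\text{if }\varsigma\ge-2\ell .\label{low}
\end{gather}
For \eqref{low}, we kept only the event $Z>3$, and used $e^{-t}\ge\frac12$ and $q_H\ge\frac14$.

(i) We have $A(\eps_k)\le\eps_k$. As long as $A\le2\eps_k$, \eqref{scales} gives $\varsigma\le-g_k/2\le-w_k^{-1/5}\ell$, and \eqref{up} gives $\Gamma\le\eps_k$. Since $t_2<1$, $A$ never reaches $2\eps_k$.

(ii) By \eqref{up}, $\ell\dot\ell=\Gamma\le b+C\ell$. Thus $\dot\ell\le C$ wherever $\ell\ge b$. Hence $\ell\le Cb$ and $|n|\le Cb$.

(iii) As long as $\ell>3\kappa(t-t_1)$, we have $\varsigma\ge-2\ell$, and \eqref{low} gives $\dot\ell\ge4\kappa$. The inequality $\ell>3\kappa(t-t_1)$ therefore persists, and \eqref{low} bounds $n$ from below.
\end{pf}

\paragraph{The choice of the thresholds.} For $y\in Y_k$, and for an integer $N>k_0$, set
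\[
H^\infty(y)=d_k^{3/2}+v(y+\theta_k,y)-g_k,\qquad H^N=H^\infty-\delta_N\un_{Y_N}.
\]
Let $k>k_0$ and $y\in Y_k$. We use the retarded time $\theta=t-y\le2\theta_{k-1}$. Then
\begin{equation}\label{over}
\tau-H^\infty=\lambda\tau^Y+\Xi+g_k+\xi,\qquad \Xi=\phi(\theta)-d_k^{3/2}+v(y+\theta,y)-v(y+\theta_k,y).
\end{equation}
Here $\tau^Y\le0$, with equality for $\theta\ge0$. Let $\theta_k^*=\theta_{k-1}-d_{k-1}^{3/2}/\kappa$. For $\theta\le\theta_k^*$ we have $\phi\le\max(d_k^{3/2}-\kappa|\theta-\theta_k|,\,d_{k+1}^{3/2})$. The bounds on $v$ thus give
\begin{equation}\label{Xi}
-2\kappa|\theta-\theta_k|\le\Xi\le Cd_k^{3/2},\qquad\text{and}\qquad \Xi\le-\tfrac12\min\big(\kappa|\theta-\theta_k|,\,d_k^{3/2}\big)\ \text{ for }\theta\le\theta_k^* .
\end{equation}
Since $g_k+|\xi|\le Cw_k=o(\delta_k)$, it follows that
\begin{equation}\label{quiet}
\tau-H^\infty\le-g_k\qquad\text{if }\theta\le\theta_k^*\text{ and }|\theta-\theta_k|\ge\delta_k .
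\end{equation}
We say that $Y_k$ is \emph{on} if $n\ge d_k^{9/8}$, and \emph{off} if $|n|\le d_k^{11/8}$, almost everywhere on the set $\{y\in Y_k,\ |\theta-\theta_{k-1}|\le\delta_{k-1}\}$. These two properties are incompatible.

\begin{lemma}\label{gate}
Let $H=H^N$ and $k_0<k\le N$. For every weak solution, $Y_k$ is on if $N-k$ is even, and off if $N-k$ is odd.
\end{lemma}

\begin{pf}{Lemma \ref{gate}}
On $Y_N$, \eqref{over} and \eqref{Xi} give $\tau-H^N\ge-2\kappa(\theta-\theta_N)$ for $\theta\ge\theta_N$. So $Y_N$ is on, by Lemma~\ref{layer}(iii).

Now let $k_0<k<N$. We claim that
\begin{equation}\label{signal}
\xi(y+\theta,y)=-\frac12\int_{Y_{k+1}}n(y'+\theta,y')\,dy'+o(g_k)\qquad\text{for }y\in Y_k,\ |\theta-\theta_k|\le\delta_k .
\end{equation}
To prove it, we invert \eqref{xi} on $\Delta'_k=\Delta_k\cap\{t-y\le\theta_k+\delta_k\}$. This set contains the backward cone of each of its points. The exponential remainder is $o(g_k)$.

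\step{Step 1: The term $\T(\un_Yn)$.} On $\Delta_k'$ we have
\[
|n|\le Cd_k\quad(y\in Y_{k+1},\ t\ge\eps_{k+1}),\qquad |n|\le C\delta_k\quad(y\in Y_k,\ t\ge\eps_k).
\]
The first bound is Lemma~\ref{layer}(ii) with $b=Cd_k$. The second follows from \eqref{quiet} and Lemma~\ref{layer}(i) up to $\theta=\theta_k-\delta_k$, and then from Lemma~\ref{layer}(ii) with $b=2\delta_k$.

The layers other than $Y_{k+1}$ therefore contribute $O(\eps_k+w_k\delta_k+w_{k+2})=o(g_k)$. The function $\T(\un_{Y_{k+1}}n)$ is $O(d_kw_{k+1})$ on $\Delta_k'$. Applying $(1+\MM)^{-1}$ changes it by $O(d_k^2w_{k+1})=o(g_k)$. At the points considered in \eqref{signal}, it equals $\frac12\int_{Y_{k+1}}n(y'+\theta,y')\,dy'$.

\step{Step 2: The term $\T(\un_Y\LL(\lambda\tau^Y))$.} Let
\[
f(x)=w_k\un_{Y_k'}(x)+\big|\{y'\in Y_k':\ 2y'-x\in Y_k'\}\big|,\qquad \Psi=f(y-t)+f(y+t)+Kw_k^2,
\]
with $K\ge1$. Note that $\int f\le Cw_k^2$. On $\Delta_k$ we have
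\[
|\LL(\lambda\tau^Y)|\le C\big(\un_{Y_k'}(y-t)+\un_{Y_k'}(y+t)+w_k\big),
\]
so the term under study is bounded by $C\Psi$. If $|F|\le\Psi$, then $|\MM F|\le Cd_k\Psi+Cw_k^2$, with $C$ independent of $K$. This is at most $\Psi/2$ for a large fixed $K$. The contribution of this term to $\xi$ is thus $O(\Psi)$.

We must evaluate $f$ at $x=-\theta$ and at $x=2y+\theta$. Neither point belongs to $Y$. If $x=-\theta$ and $y'\in Y_j$ with $j\in\{k,k+1\}$, then $2y'-x\in(2d_j,3d_j)$, which is disjoint from $Y$. If $x=2y+\theta$, then $2y'-x<2d_{k+2}$ for all $y'\in Y_k'$. In both cases, one of the points $y'$ and $2y'-x$ must lie in $Y'_{k+2}$. So $f(x)\le2w_{k+2}$ and $\Psi=o(g_k)$. This proves \eqref{signal}.

\step{Step 3: Induction.} Suppose that $Y_{k+1}$ is off. Then $\xi=o(g_k)$ in \eqref{signal}. By \eqref{over} and \eqref{Xi}, on $Y_k$ we have $\tau-H\ge-3\kappa(\theta-\theta_k)$ for $\theta_k\le\theta\le\theta_k+\delta_k$. The same holds for larger $\theta$, because $|\xi|\le Cw_k\le\kappa\delta_k$. Lemma~\ref{layer}(iii) gives $n\ge cd_k$ for $|\theta-\theta_{k-1}|\le\delta_{k-1}$, so $Y_k$ is on.

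Suppose that $Y_{k+1}$ is on. Then $\xi\le-2g_k$ in \eqref{signal}. Together with \eqref{over}--\eqref{quiet}, this gives $\tau-H\le-g_k$ for all $\theta\le\theta_k^*$. We apply Lemma~\ref{layer}(i) up to $\theta_k^*$, and then Lemma~\ref{layer}(ii) with $b=Cd_k^{3/2}$ up to $\theta_{k-1}+\delta_{k-1}$. We get $|n|\le Cd_k^{3/2}$, so $Y_k$ is off.
\end{pf}

\begin{pf}{Theorem \ref{counter}}
For each $N$, Theorem~\ref{main} provides a weak solution with $H=H^N$. These data share the same $u_0$ and $\tau_0$, and for each $y$ we have $H^N(y)=H^\infty(y)$ when $N$ is large. Apply Proposition~\ref{compact} along the even integers $N$, and then along the odd ones. We obtain two weak solutions with $H=H^\infty$. Being on and being off are both preserved when $n$ converges in $L^2$. By Lemma~\ref{gate}, $Y_{k_0+1}$ is on for one of the two solutions and off for the other. They are therefore distinct.
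\end{pf}

\section*{Appendix: The linear macroscopic system}

We prove Lemma~\ref{lin}. Expand $u$ and the function $y$ in the basis $\sqrt2\sin(\pi ky)$, and $\tau,\chi,n$ in the corresponding cosine basis. For $k\ge1$, the problem is equivalent to
\[
\rho\,\dot u_k=-\mu\pi^2k^2u_k-\pi k\,\tau_k-\rho\,\dot V y_k,\qquad \dot\tau_k=G_0\pi k\,u_k-n_k,\qquad \dot\chi_k=G_0\pi k\,u_k .
\]
The mean of $\chi$ is $G_0\int_0^tV$. The energy $\rho u_k^2+\tau_k^2/G_0$ gives, uniformly in $k$ and $\mu\ge0$,
\[
\sup_{[0,T]}\big(u_k^2+\tau_k^2\big)+\mu k^2\int_0^Tu_k^2\,dt\le C\Big(u_k(0)^2+\tau_k(0)^2+y_k^2+\int_0^Tn_k^2\,dt\Big).
\]
Each mode depends continuously on $\mu$. Summing over $k$, we obtain existence, uniqueness, continuity in $(\mu,n)$, and $\chi\in H^1(0,T;L^2)$ for $\mu>0$.

Let $\varkappa_k=c_s\pi k$. The part of $\chi_k$ due to $n$ solves $\ddot\chi_k+\varkappa_k^2(\nu\dot\chi_k+\chi_k)=\varkappa_k^2\int_0^tn_k$ with zero data. For $k\ge0$, define $\gamma_k$ and $h_k$ by
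\[
\ddot\gamma_k+\varkappa_k^2(\nu\dot\gamma_k+\gamma_k)=0,\quad\gamma_k(0)=0,\quad\dot\gamma_k(0)=1;\qquad \nu\dot h_k+h_k=\gamma_k,\quad h_k(0)=0 .
\]
This part of $\chi_k$ is then $(\varkappa_k^2\int_0^t\gamma_k)\star n_k$. The function $e=\varkappa_k^2\int_0^t\gamma_k+\dot h_k$ solves $\nu\dot e+e=1$, with $e(0)=0$ if $\nu>0$. Hence $e=\beta_\mu$, and \eqref{rep} holds with $K_\mu(t)$ the Fourier multiplier $(\dot h_k(t))_{k\ge0}$.

Since $\dot\gamma_k^2+\varkappa_k^2\gamma_k^2\le1$, we have $|\dot h_k|\le1$ and, for $k\ge1$,
\[
|h_k|\le\frac1{\varkappa_k},\qquad \nu\,|\dot h_k|\le\frac2{\varkappa_k}.
\]
The multiplier is thus bounded by one, and it is square-summable if $\mu>0$. This gives (i). If $\mu=0$, then $\dot h_k=\cos(\varkappa_kt)$, and (ii) is d'Alembert's formula.

For (iii), mollification in time approximates $(n_j)$, uniformly in $j$, by sequences bounded in $C^1([0,T];L^2)$. For such a sequence, the identity $\dot h_k\star n_k=h_k\,n_k(0)+h_k\star\dot n_k$ shows that $\T_{\mu_j}n_j$ is bounded in $L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$. Hence the original sequence $\T_{\mu_j}n_j$ is relatively compact in $C^0([0,T];L^2)$. Its limit is identified mode by mode, because $\dot h_k(t)=\beta_\mu(t)-\varkappa_k^2\int_0^t\gamma_k$ is bounded and, for $t>0$, continuous in $\mu\ge0$.\hfill$\diamondsuit$

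\begin{thebibliography}{9}

\bibitem{BHLL} D. Benoit, L. He, C. Le Bris and T. Leli\`evre, \emph{Mathematical analysis of a one-dimensional model for an aging fluid}, arXiv:1203.0928.

\bibitem{BLL} D. Benoit, C. Le Bris and T. Leli\`evre, \emph{Macroscopic limit of a one-dimensional model for aging fluids}, arXiv:1310.3935.

\bibitem{CCG} E. Canc\`es, I. Catto and Y. Gati, \emph{Mathematical analysis of a nonlinear parabolic equation arising in the modelling of non-Newtonian flows}, SIAM J. Math. Anal. 37 (2005), 60--82; arXiv:math/0305408.

\bibitem{CCGL} E. Canc\`es, I. Catto, Y. Gati and C. Le Bris, \emph{Well-posedness of a multiscale model for concentrated suspensions}, Multiscale Model. Simul. 4 (2005), 1041--1058; arXiv:math/0503425.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, \emph{On some sequences of integers}, J. London Math. Soc. 11 (1936), 261--264.

\bibitem{HL} P. H\'ebraud and F. Lequeux, \emph{Mode-coupling theory for the pasty rheology of soft glassy materials}, Phys. Rev. Lett. 81 (1998), 2934--2937.

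\bibitem{OR} J. Olivier and M. Renardy, \emph{On the generalization of the H\'ebraud--Lequeux model to multidimensional flows}, Arch. Ration. Mech. Anal. 208 (2013), 569--601.

\end{thebibliography}

\end{document}
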